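# Firefly cellular automata on trees: bounded degree thresholds and a quadratic lower bound for six colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every κ ≥ 5, the κ-colour firefly cellular automaton synchronizes every tree of maximum degree three and diameter d in time O(κ²d). This order is optimal in both parameters. The same bound holds for degree four when κ is odd and large. Conversely, for every κ ≥ 22 synchronization fails on a tree of degree at most six, and of degree five when κ is even. For six colours we construct trees of degree five that need time Ω(d²).

## 1. Introduction

Fix κ ≥ 3 and put h = ⌊κ/2⌋ and r = ⌈κ/2⌉. Each vertex of a finite tree T has a phase in ℤ/κℤ. It *blinks* in phase 0 and is *sensitive* in phases 1, …, h. At each time step, a sensitive vertex with a blinking neighbour keeps its phase, and we say that the neighbour *pulls* it. All other vertices advance by one. Up to a shift of the colours, this is Lyu's firefly cellular automaton [1].

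Let N_T(κ) be the worst-case time until all phases agree, and say that T *synchronizes* if this time is finite. Write d ≥ 1 for the diameter of T and Δ for its maximum degree. Let Δ\*(κ) be the largest integer such that every tree with Δ ≤ Δ\*(κ) synchronizes.

### Previous results

The best previous results that I know of are due to Lyu.

- Paths synchronize for every κ, in time O(κ²d). The lower bound given in [1] has order κ² + κd.
- Trees with Δ ≥ κ do not synchronize [1].
- For Δ < κ, the main theorem of [3] states that N_T(κ) = O(d) for κ = 3, 4, 5, and that N_T(6) = O(d²). A continuous version of the case κ = 4 is in [2].
- For every κ ≥ 7, some tree with Δ ≤ ⌊κ/2⌋ + 1 does not synchronize [3]. Degree four suffices for κ = 7 [1] and κ = 8 [3].

Thus for κ ≥ 9 the known range was 2 ≤ Δ\*(κ) ≤ ⌊κ/2⌋. For κ = 6 it was not known whether the time could be superlinear in d.

### New results

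**Theorem A.** There are absolute constants C and κ₀ such that N_T(κ) ≤ Cκ²d in each of the following cases:

- (a) κ ≥ 5 and Δ ≤ 3;
- (b) κ ≥ κ₀ is odd and Δ ≤ 4.

The order is optimal: the path with d edges has N_T(κ) > κ((r−1)d − 1).

**Theorem B.** For every odd κ ≥ 23, the star K₁,₆ does not synchronize. For every even κ ≥ 22, some tree with Δ = 5 and at most 24 vertices does not synchronize. For κ = 10, the star K₁,₄ does not synchronize. In all these examples every vertex blinks infinitely often.

**Corollary.** The threshold Δ\*(κ) is bounded. It equals 3 for κ = 7, 8, 10. It lies in {3, 4} for even κ ≥ 22, and in {4, 5} for all large odd κ.

**Theorem C.** For every sufficiently large d there is a tree with diameter d and Δ = 5 such that N_T(6) ≥ d²/80.

So for six colours the bound O(d²) improves to O(d) when Δ ≤ 3, while its order cannot be improved when Δ = 5. The construction also contradicts a lemma used in [3] to derive the quadratic upper bound; see Section 6.

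The proofs of Theorems A–C are self-contained. The ideas of working inwards from the leaves, and of observing leaves when their neighbour blinks, come from [1, 3].

## 2. Blink times

A *round* of a vertex v is the interval between two consecutive blinks of v, and its length is a *gap*. A time measured from the start of the round is an *offset*. An offset is *busy* if a neighbour of v blinks then, and *free* otherwise. The dynamics is equivalent to the following rule.

> **(R)** If f is the h-th free positive offset, the gap is f + r = κ + p. Here p = f − h is the number of busy offsets in [1, f].

The letter p always has this meaning. All gaps are at least κ. If deg v ≤ r, then f ≤ κ. In that case each neighbour pulls v at most once per round, p ≤ deg v, and v first blinks within O(κ) steps.

The next observation underlies the "opposite colour" lemma of [3].

**Lemma 1.** If v blinks at time t ≥ r, then no neighbour blinks at time t − r, and v is not pulled during (t − r, t].

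*Proof.* At time t − r the vertex v is in phase h and advances. It is then insensitive until after time t. ∎

A *history* assigns to every vertex a two-sided infinite sequence of blink times, with gaps at least κ, such that (R) holds in every round ending after time 0. The phases it determines at times t ≥ 0 form a trajectory. We describe all examples by histories.

### Quiet children

Root the tree. A vertex is *quiet* from time t if no child pulls it from time t on. Vertices without children are always quiet.

Let deg v ≤ r. Consider a round of v, and a child u that has been quiet for at least r steps when the round starts. During those r steps u was not pulled at all, so by Lemma 1 its phase at offset 0 is not r. Write this phase as −y, with −r < y < h. The vertex u is pulled at offset 0 exactly when y < 0. Define its *class* in this round by

c = ρ(y), where ρ(y) = y + 1 for y < 0 and ρ(y) = y for y ≥ 0.

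Then 2 − r ≤ c ≤ h − 1, and during the round u blinks at the positive offsets congruent to c modulo κ. There are three cases.

| Case | Effect on v | Class in the next round |
|---|---|---|
| c ≥ 1 (u is *behind*) | pull at offset c | ρ(c − p) |
| c ≤ 0 and c + r < p (u is *caught*) | pull at offset c + κ | c − p + κ |
| c ≤ 0 and c + r > p | none | ρ(c − p) |

The equality c + r = p is impossible, because the offset h + p is free. A catch requires p ≥ 3, and a caught child is behind in the next round. If p = 3, a caught child has class 2 − r, pulls at offset h + 2, and next has class h − 1.

Conversely, if the gaps of v are prescribed and the classes of a leaf follow this table, then the leaf obeys (R).

Suppose that all children of v are quiet. Call a round of v *active* if some child is behind. In an inactive round only the parent can make one of the offsets 1, …, h + 1 busy. Hence p ≤ 1, no child pulls v, and the next round is inactive too. Thus **v is quiet from its first inactive round on.**

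## 3. Proof of Theorem A

Root T at a leaf. All implied constants are absolute.

**Proposition 2.** Assume (a) or (b). If all grandchildren of a vertex w are quiet from time t, then all children of w are quiet from time t + O(κ²).

Given the proposition, we work upwards level by level and find that all non-root vertices are quiet after time O(κ²d). The root has p ≤ 1. It therefore makes no catch and becomes quiet after at most h more rounds. From then on it is never pulled.

Once a vertex is never pulled, each of its children has class at most 0, and a negative class increases by one per round. So within O(κ) rounds its children agree with it and are never pulled again. Working downwards gives synchronization after a further O(κ²d) steps.

It remains to prove the proposition. Fix a child v of w. We show that v has O(κ) active rounds after time t + r.

### 3.1. Degree three

A child that is behind loses at least one from its class in each round. So h consecutive rounds without a catch make v inactive.

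In a catch round p = 3, and all three neighbours pull v at distinct offsets. One child A is caught and acquires class h − 1. The other child B is behind.

Suppose there is a later catch. The child B stops being behind no later than A does, and v is inactive once neither is behind. So the next catch is a catch of B while A is still behind.

When B stops being behind, its class is at least ρ(1 − 3) = −1, and it must then fall to 2 − r. During this descent p ∈ {1, 2}. In each round B loses p − 1 and A loses p. Hence the class of A at the next catch is at most

h − 1 − 2(r − 3).  (1)

This is positive only for κ ∈ {5, 6, 8}. For all other κ ≥ 5 there is at most one catch, and we are done.

Now let κ ∈ {5, 6, 8}. Since h − 1 ≤ 3, the child B stops being behind in the catch round itself. If it received class 0, the bound (1) would drop by 2 and be nonpositive. So in every catch round that is followed by another catch, (B, A) have classes (1, 2 − r), which become (−1, h − 1).

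Between two consecutive catches of this kind there is no round if κ = 5, one round with p = 1 if κ = 6, and one round with p = 2 if κ = 8. Apart from O(1) initial and final active rounds, v therefore *cycles* through the gaps

(8) if κ = 5,  (9, 7) if κ = 6,  (11, 10) if κ = 8.

The same description applies to the sibling v′ of v, if there is one. Suppose v cycles for more than a sufficiently large constant number of periods. Then there are twenty consecutive periods throughout which v′ is absent, or is cycling, or is quiet. We derive a contradiction in the middle of such a stretch. Note that w has p ≤ 3, and that p = 3 requires a pull by v.

**κ = 5.** The children of v pull it at offsets 1 and 4. By Lemma 1, the third pull, which comes from w, is at offset 2. Thus w has gaps 8, that is p = 3, although v never pulls it. This is a contradiction.

**κ = 6.** Let v blink at times 0, 9, 16. In the first round its children pull it at 1 and 5, so w blinks at 2 or 4. In the second round a child pulls it at 11 and p = 1, so w does not blink at 10, 12 or 13.

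Suppose w blinks at 2. It is not pulled by v in the round starting there, so it next blinks at 8 or 9. In a round starting at 8 it is pulled by v, and in a round starting at 9 it is not. Either way its following blink lies in [15, 17]. It then misses both 18 and 20, which is impossible.

So w blinks at 4 in every period. Its blink times are therefore 4, 11, 20, …, with period 16.

**κ = 8.** In a round of v with gap 11, the children pull at offsets 1 and 6, so w blinks at offset 2, 3 or 5. In a round with gap 10, a child pulls at offset 3, so w blinks at offset 1, 2 or 5. These blinks of w are less than 16 apart, so they are consecutive.

Since the gaps of w are at most 11, an offset at most 3 is always followed by an offset at most 3. After such an offset v no longer pulls w, so the gaps of w are at most 10. The offset then decreases in every period, which cannot continue for three periods. Hence w always blinks at offset 5.

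**Conclusion for κ = 6 and 8.** In both cases the rounds of w alternate between p = 3 and p ≤ 2. In each round with p = 3, the vertex v pulls w at offset h + 2. So v′ must exist and pull w at a different offset in each of these rounds.

If v′ is cycling, the same argument shows that it pulls at offset h + 2, a contradiction. If v′ is quiet, it could only be caught at offset h + 2, so it must be behind in every round with p = 3. But its class is at most 3, so it is not behind after such a round, and it cannot be caught in the intervening round. This contradiction proves case (a).

### 3.2. Degree four and large odd κ

Let M be a large integer, to be fixed at the end, and let κ ≥ M be odd. Suppose v has n = Mκ consecutive active rounds, covering a time interval I. All gaps lie in [κ, κ + 4], so each vertex has at most n + O(κ) rounds in I. The implied constants below do not depend on M.

For a set of k quiet children of a vertex, put Ψ = Σ|c|. Then 0 ≤ Ψ ≤ 2κ, and Ψ changes by O(1) per round.

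Call a round *exceptional* if one of these children is caught in it or stops being behind after it. A caught child stays behind for at least (h − 2)/4 rounds. So I contains O(M) = O(κ) exceptional rounds. In any other round in which m of the k children are behind, the class table gives

Ψ_next − Ψ ≤ −mp + (k − m)·max(p − 1, 0).  (2)

**Step 1: active children rarely pull w.** Let x be any child of w, and apply (2) to all its children, so that k ≤ 3. In a nonexceptional active round, m ≥ 1 and 1 ≤ p ≤ m + 1. Call such a round *standard* if (m, p) = (1, 2).

The right side of (2) is at most 0 in a standard round and at most −1 in the other nonexceptional active rounds. Summing shows that x has O(κ) nonstandard active rounds in I.

In a standard round w pulls x at an offset at most h + 1. Since κ is odd, h + 1 = r, and Lemma 1 excludes this offset. So w blinks at an offset in [1, h], and the blink of x that starts the round does not pull w. Therefore x pulls w only O(κ) times in I before becoming quiet.

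**Step 2: an upper bound for w.** Cut I into at most three intervals at the times when siblings of v become quiet. On each interval apply (2) to w and those siblings that are already quiet, so that k ≤ 2.

By Step 1, all but O(κ) rounds of w are nonexceptional and have p ≤ m + 1. In these rounds the right side of (2) is at most −m, as one checks for m = 0, 1, 2. Thus Σm = O(κ). Summing over the rounds of w contained in I gives

Σp ≤ n + O(κ).  (3)

**Step 3: a lower bound for w.** Let δᵢ be the distance from the start of the i-th round of v to the nearest blink of w. Then δᵢ = O(κ) and δᵢ₊₁ ≤ δᵢ + 4.

For all but O(κ) indices i, rounds i and i + 1 of v are both standard. In that case w blinks at offsets δᵢ, δᵢ₊₁ ∈ [1, h] in these rounds. The two blinks are less than 2κ apart, so they bound a round of w with p = 2 + δᵢ₊₁ − δᵢ. Telescoping gives Σp ≥ 2n − O(κ).

Together with (3), this yields Mκ = O(κ), which is false for a large absolute constant M. Proposition 2 follows. ∎

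### 3.3. The lower bound

On the path v₀, …, v_d, let v_j blink at the times

b_j(n) = κn − max((r − 1)j − n, 0),  n ≥ 0,

and extend these sequences backwards with gaps κ.

The difference b_{j−1}(n) − b_j(n) lies in [0, r − 1], and it is positive exactly when n < (r − 1)j. So v_j never pulls v_{j−1}, and v_{j−1} pulls v_j exactly in those rounds where the prescribed gap is κ + 1. This is a history.

For n = (r − 1)d − 1, the vertex v₀ blinks at time κn and v_d does not. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

In each case we give a periodic history containing gaps larger than κ. Such a history never synchronizes.

For κ = 10, give the four leaves of K₁,₄ the classes 4, 1, −1, −3. The busy offsets are 1, 4, 7, 9, …, so f = 8 and p = 3. The classes are permuted by 4 → 1 → −1 → −3 → 4.

### 4.1. Odd κ ≥ 23

Write h = 4n + q + 7 with n ≥ 1 and 0 ≤ q ≤ 3. Let (k_j) be the 3-periodic sequence with period (1, 1, q + 1). Let (e_j) be a 3-periodic sequence of zeros and ones with q ones per period.

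Divide the rounds of the centre into stages j ∈ ℤ. Stage j consists of k_j rounds with p = 3, followed by n − e_j rounds with p = 2. We prescribe that leaf j mod 6 is caught in the first round of stage j, and follow this leaf.

It starts the next round with class h − 1. From that round through the last round with p = 3 of stage j + 2, the values of p sum to

3(q + 2) + 2(2n − e_j − e_{j+1}) = h − 1 + 2e_{j+2}.

So the leaf is behind in all these rounds, and then acquires class ρ(−2e_{j+2}) = −e_{j+2}. From then until stage j + 6 begins, the values of p − 1 sum to

(4n − q − e_{j+2}) + 2(q + 3) = r − 2 − e_{j+2}.

Its class therefore returns to 2 − r exactly when required. It is not caught earlier: in each round of this descent its next class c − p + 1 is at least 2 − r, so c + r > p.

Leaves that are behind together have distinct classes, because they entered at class h − 1 in different rounds. In stage j, the leaves j − 2, j − 1, j thus pull at distinct offsets in the rounds with p = 3, and the leaves j − 1, j do so in the rounds with p = 2. All these offsets are below h + p, and all other busy offsets exceed h + p. So the centre obeys (R).

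### 4.2. Even κ ≥ 22

Here r = h ≥ 11. Let (c_j) have period (2, 2, 2) if h is even and (1, 3, 3) if h is odd. Put a_j = (h − 2 − c_{j+1})/2, an integer that is at least 3. In both cases

ρ(c_j − 3) − (a_j + 2 + a_{j+1}) = 2 − h.  (4)

Let E be a two-sided infinite set of even integers whose successive differences are 2(a_j + 2) ≥ 10.

Take a path x₁x₂x₃x₄ if h is even, and a path x₁…x₆ if h is odd. Attach three leaves to each path vertex. Call x_{2i−1} and x_{2i} *partners*, and call x_{2i} and x_{2i+1} *twins*.

Each path vertex blinks at the times (h + 1)s, where the *slot* s runs through the integers of one parity. The exceptions are its *late* slots, where it blinks one step later, and its *early* slots, where it blinks one step earlier.

| Case | Vertex | Parity | Late slots | Early slots |
|---|---|---|---|---|
| all h | x₁ | even | E | none |
| all h | x₂ | odd | none | E + 1 |
| h even | x₃ | odd | none | E + 5 |
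| h even | x₄ | even | E + 4 | none |
| h odd | x₃ | odd | E + 1 | E + 7 (marked) |
| h odd | x₄ | even | E + 6 | E + 2 (marked) |
| h odd | x₅ | even | none | E + 6 |
| h odd | x₆ | odd | E + 5 | none |

The table has the following properties.

1. No vertex has two consecutive displaced blinks.
2. A vertex is late in slot s exactly when its partner is early in slot s + 1.
3. If a late vertex has a twin, the twin is early in the same slot.
4. An early vertex always has a twin. That twin is late in the same slot if h is odd and the slot is unmarked. Otherwise the twin is undisplaced in that slot.

The two rounds around a late blink have p = 3, 1. The two around an early blink have p = 1, 3. All other rounds have p = 2.

**The leaves.** Let each path vertex catch its three leaves in cyclic order, one in each round with p = 3 that does not start at a marked slot. Between its j-th and (j + 1)-st catch rounds there are a_j + 1 rounds, whose values of p sum to 2a_j + 1.

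A caught leaf is therefore behind up to and including the next catch round, where it has class h − 2 − 2a_j = c_{j+1}. By (4), it returns to class 2 − h two catch rounds after that. As in Section 4.1, it is not caught earlier. So the leaves follow the class table, and each path vertex has exactly one leaf behind in every round.

**The path vertices.** Let c be the class of the leaf that is behind. By properties 1–4, the busy offsets in [1, h + p] are as follows.

| Round | Busy offsets | p |
|---|---|---|
| between undisplaced blinks | c; h + 1 (partner) | 2 |
| before a late blink | c; h + 1 (partner); h + 2 (caught leaf) | 3 |
| after a late blink | c = h − 1, shared with the partner | 1 |
| before an early blink | c (the partner blinks at h + 2) | 1 |
| after an early blink | c; 1 or 2 (twin); h + 2 (partner and any caught leaf) | 3 |

In the last row the twin's offset must differ from c. At a marked slot it is 1, while c ≥ 4 because the leaf is still behind in the next round. At an unmarked slot, either h is even, the offset is 1 and c = 2, or h is odd, the offset is 2 and c ∈ {1, 3}.

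Every row thus has exactly p busy offsets, all below h + p. Rule (R) holds, and Theorem B is proved. ∎

## 5. Proof of Theorem C

Now κ = 6. Rule (R) says that the next blink comes three steps after the third free offset.

The idea is as follows. Three streams of small delays can hold a vertex at period 12. That vertex can in turn hold an arbitrarily long chain at period 12, each link following the "type (a)" branch orbit of [3]. When one stream ends, the chain collapses link by link and sends back a new stream of the same kind. This prolongs the stream by a time proportional to the length of the chain. The chain hangs to the side, so repeating the construction adds only a constant to the diameter each time.

### 5.1. Layers

A *layer* of a subtree H is a choice of a blink time B_x for each x ∈ H such that |B_x − B_y| ≤ 1 on every edge of H, and (R) holds from these blinks on.

In the round starting at B_x, neighbours in H may make offset 1 busy, but not the offsets 2, 3, 4. So if there are no extra pulls from outside H, the next blinks are

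B′_x = 6 + max{B_y : y ∈ H, dist(x, y) ≤ 1},  (5)

and they again form a layer. This recursion is similar to the monotone comparison processes in [4, 5]. We need three facts about it.

- **(L1)** After n iterations, the value at x is 6n + max{B_y : dist(x, y) ≤ n}. In particular, if all gaps of x under (5) equal 6, then B_x is the maximum of the layer.
- **(L2)** Suppose a local maximum x of the layer is pulled exactly once from outside H. Then B′_x = B_x + 7, the other values are given by (5), and B′ is still a layer. Indeed, the new value at each neighbour of x is B_x + 6 or B_x + 7.
- **(L3)** Blinks after a layer come too late to affect the rounds in H before that layer. So we may specify a history up to a layer and continue it using (5) and (L2).

### 5.2. Sources

A *block* is one of the two gap sequences

7, 7, 7, 6, 7, 7, 7  and  7, 7, 7, 7, 6, 7, 7.

Each has total length 48. A *signal ending at D* is a sequence of times containing D, whose gaps after D all equal 6, and whose gaps before D form a left-infinite concatenation of blocks.

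A *D-source* is a rooted tree with Δ ≤ 5 and root degree at most 2, together with a history such that:

- the root blinks along a signal ending at D;
- the root's blink at D belongs to a layer of the whole tree.

A single vertex is a 0-source, since (R) is only required in rounds ending after time 0.

**Lemma 3.** Attaching a new root to the root of a D-source gives a (D + 6)-source. Every layer of the old tree extends to a layer in which the new root blinks no later than the old root. Every gap 7 of the new root is caused by a pull at offset 1.

*Proof.* If the old root blinks at the times S_n, let the new root blink at S_{n−1} + 6 ∈ {S_n − 1, S_n}. It never pulls the old root. It is pulled, at offset 1, exactly when S_n − S_{n−1} = 7, so (R) gives S_n + 6 as its next blink. All the assertions follow. ∎

**Lemma 4.** Let M be a positive odd integer and L = (7M + 15)/2. From a D-source of height k one can construct a (D + 48M + 162)-source of height at most max(k + 27, L + 4).

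*Proof.* Take three copies of the source. Using Lemma 3, extend them by paths of 1, 27 and 5 edges, and call the new roots y₁, y₂, y₃. Then add:

- a vertex u_i adjacent to y_i, for i = 1, 2, 3;
- a path a₀a₁…a_L, with three leaves attached to each a_j;
- a vertex v adjacent to u₁, u₂, u₃, to a₀, and to a new leaf ℓ.

Root the tree at y₂. The degree and height bounds are immediate.

In the rest of the proof, **time is measured from D + 18**. The signals of y₁, y₂, y₃ then end at −12, 144, 12. Put τ₀ = 7 and τ_{j+1} = τ_j + s_j, where s₀, …, s_{L−1} ∈ {7, 8} will be chosen in Step 4.

**Step 1: before the collapse.** Up to time 0, let v blink at the multiples of 12, and let ℓ blink at the times ≡ 2 (mod 6). Up to time τ_j, let a_j blink at the times ≡ τ_j (mod 12), and let its three leaves blink at the times ≡ τ_j, τ_j + 1, τ_j + 2 (mod 6). The three extended sources keep their histories.

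Up to time 0, define the blinks of u_i by the following pattern. Here times are measured from the start of a block of y_i.

| Vertex | Blink times |
|---|---|
| y_i | 0, 7, 14, 21, (27 or 28), 34, 41, 48 |
| u_i | −1, 6, 13, 20, 28, 34, 41, 47 |
| v | 0, 12, 24, 36, 48 |

After the last block of y₁, let u₁ continue from −13 with blinks at −6 and 0. We now check (R).

*The vertices u_i.* In the seven displayed rounds, u_i is pulled at the times

{0}, {7}, {14}, {21, 24}, ∅, {36}, ∅.

This gives the displayed gaps. In its two additional rounds, u₁ is pulled only at time −12, as required.

*The vertices y_i.* The vertex u_i pulls y_i only at time 28 of the pattern, and only if y_i has blinked at 27. By Lemma 3, y_i is then pulled at 28 anyway. So the sources are undisturbed.

*The vertex v.* In the four rounds of v within a block, u_i makes the following offsets busy in [1, 9]:

{6}, {1, 8}, {4}, {5}.

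The blocks of y₁, y₂, y₃ start at distinct multiples of 12 modulo 48. So in every round exactly three of the offsets 1, 4, 5, 6 are busy. The leaf ℓ occupies 2 and 8, and a₀ occupies 7. The offsets 3 and 9 are free. Hence f = 9 and the gap is 12.

*The vertices a_j.* The leaves occupy the offsets 1, 2, 6, 7, 8. The preceding vertex (v if j = 0) occupies 4 or 5. The following vertex, if there is one, occupies 7 or 8. Again f = 9.

*The new leaves.* In their rounds the neighbour blinks only at offsets 0 or at least 4, so they are not pulled.

**Step 2: the collapse at v.** Continue with these blink times.

| Vertex | Blink times |
|---|---|
| v | 0, 7, 14, 21, **27** |
| ℓ | 2, 8, 14, 20, **27** |
| u₁ | 0, 6, 13, 20, **27** |
| u₂ | −1, 6, 13, 20, **27** |
| u₃ | −2, 5, 12, 19, **26** |
| a₀ | −5, 7, 15, 21, **28** |

Following their signals, y₁ blinks at 0 and 6, and y₃ blinks at −2, 5 and 12. The vertex y₂ blinks at 0, 7, 14, 21 and then at 27 or 28. None of these rounds is disturbed by u_i. By Lemma 3, each extended source has a layer in which y_i blinks no later than −18, so all these blinks belong to layers of the sources.

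The signals of y₁ and y₃ have ended by their blinks at 6 and 12. By (L1), these blinks are maxima of their layers. The vertices u₁ and u₃ join these layers with the same values. From then on, in each displayed round, u₁ and u₃ are pulled once by v. By (L2), their subtrees continue in layers with maxima at u₁ and u₃.

Rule (R) can now be read off from the table:

- v is pulled at 2, 8 and 15;
- ℓ is pulled at 21;
- u₁ is pulled at 7, 14 and 21;
- u₂ and u₃ are pulled at 0, 7, 14 and 21.

The row of a₀ is checked in Step 3. The bold entries, together with the corresponding layers of the three sources, form a layer. Call it **layer 0**, and number subsequent layers consecutively.

**Step 3: the collapse of the chain.** Measured from τ_j, let a_j blink at 0, 8, 14, and also at 21 if j < L. Let its three leaves blink at

(0, 6, 13), (1, 7, 14), (2, 8, 14).

The leaves obey (R), since the first two are pulled at time 8.

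On the same scale, the preceding vertex blinks at (0 or 1), (6 or 7), (13 or 14). The following vertex, if there is one, blinks at (7 or 8), (15 or 16). All further blinks of neighbours of a_j occur at time 19 or later.

Thus 1 and 2 are busy and 3, 4, 5 are free, which gives the blink at 8. Next, 9, 10, 11 are free, which gives the blink at 14. If j < L, exactly one of 15 and 16 is busy, while 17 and 18 are free. This gives the blink at 21.

The leaves of a₀ join layer 0 with the value 27. For j ≥ 1,

τ_{j−1} + 21 ∈ {τ_j + 13, τ_j + 14}.

By induction on j, the vertex a_j and its leaves therefore join layer j − 1, in which a_j is a local maximum with value τ_j + 14. If j < L, the single pull by a_{j+1} gives a_j the value τ_j + 21 in layer j, in accordance with (L2).

Define all remaining blinks by (5). We obtain a history in which the layers from L − 1 on cover the whole tree.

**Step 4: the new signal.** Let S(n) be the original signal of y₂, indexed by layers. Then

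S(0) ∈ {27, 28}, S(3) = 48, S(10) = 96, S(17) = 144.

Unwinding (5), a value b at a vertex x in layer m contributes b + 6(n − m) to y₂ in layer n whenever n − m ≥ dist(x, y₂). The actual blink of y₂ is the largest contribution.

The second source contributes S(n). All other values in layer 0 outside the chain are at most 27, so they contribute at most S(n). The leaves of the chain are dominated by their neighbours.

Since dist(a_j, y₂) = j + 3, the contribution G(n) of the chain starts in layer 3. It satisfies

G(2j + 3) = τ_j + 6j + 39 for 0 ≤ j < L,

G(2j + 2) = τ_j + 6j + 32 for 1 ≤ j ≤ L.

In particular G(3) = 46, and the increment G(n + 1) − G(n) equals:

- s_j − 1 if n = 2j + 3 ≤ 2L + 1, which we may choose to be 6 or 7;
- 7 if n is even and 4 ≤ n ≤ 2L;
- 6 if n ≥ 2L + 2 = 17 + 7M.

Choose the first fourteen increments to be 7, so that G(17) = 144. Choose the next 7M increments to form M blocks. This is possible because the gap 6 in a block may occupy either of two consecutive positions, and one of them has odd index n.

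The gaps of S are at most 7, so G(n) ≤ S(n) for 3 ≤ n ≤ 17. For n ≥ 17 the gaps of S equal 6, so G(n) ≥ S(n). Hence y₂ follows S up to time 144 and follows G afterwards.

Its blinks form a signal ending at 144 + 48M, which is D + 48M + 162 in the original time. That blink lies in layer 2L + 2, which covers the whole tree. ∎

### 5.3. Conclusion

Let M ≥ 5 be odd. Starting from a single vertex, apply Lemma 4 exactly M times with this value of M. The result is a source with

D = M(48M + 162)  and  height at most L + 4 + 27(M − 1) ≤ 61M/2.

Its diameter is at most 61M. Its root has a gap 7 ending at D, so it is pulled at some time at least D − 6. Therefore N_T(6) > 48M².

Given a large d, let M be the largest odd integer with 61M ≤ d. Apply Lemma 3 until the diameter is exactly d; this does not change the existing history. Then

N_T(6) > 48(d/61 − 2)² ≥ d²/80

for all sufficiently large d. ∎

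## 6. What remains open

**The upper bound for six colours.** Theorem C matches the order of the upper bound stated in [3]. That bound is derived there from Lemma 5.1 of the arXiv version. The lemma asserts that every branch (a vertex with its leaves, joined to the rest by one edge) stops influencing the rest of the tree within O(d) steps of a blink of its centre.

In the last stage of our construction, the branch at a_L changes the trajectory of a_{L−1} at a time of order d². So the lemma does not hold for every branch, and the derivation of the upper bound needs repair. I have neither used nor reproved that bound.

**The degree threshold.** For large κ, Theorems A and B leave one degree undecided in each parity: degree four for even κ, and degree five for odd κ.
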